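\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\bk}{\mathbf{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of the non-Abelian Whitney theorem]{A short proof of the non-Abelian analogue of Whitney's $2$-isomorphism theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katz proved that a $2$-edge connected graph with a base-point is determined by the span of its closed paths in the group algebra of the free group on the edges, taken modulo the cube of the augmentation ideal. We give a short, self-contained proof over an arbitrary field. For each oriented edge, we write down a unitriangular action of the free group and read off the initial vertex of the edge from a fixed vector. The argument needs neither an expansion of words in the group algebra nor an induction on subgraphs.
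\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite graph, in which self-edges and multiple edges are allowed, and fix a field $\bk$. By a theorem of Whitney \cite{Whitney}, the cycle space of $G$ determines $G$ up to $2$-isomorphism. It need not determine $G$ itself, because it forgets the order in which a closed path meets its edges. Katz \cite{Katz} found a non-abelian refinement of the cycle space that remembers enough of this order to recover every $2$-edge connected graph, that is, every connected graph without a cut edge.

To describe it, let $\overrightarrow{E}(G)$ be the set of oriented edges, so that each edge contributes two elements $e$ and $e^{-1}$. Let $F_{E(G)}$ be the free group on the edges; any choice of one orientation for each edge is a basis. Paths may repeat vertices and edges, and may be empty. Given a base-point $v_0$, listing the edges of a closed path defines a homomorphism
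\[w:\pi_1(G,v_0)\rightarrow F_{E(G)}.\]
For a group $\Gamma$, write $J_\Gamma$ for the kernel of the augmentation $\bk[\Gamma]\rightarrow\bk$, $\sum a_gg\mapsto\sum a_g$. The invariant is the image of the induced map
\[w_*:\bk[\pi_1(G,v_0)]/J_{\pi_1(G,v_0)}^3\rightarrow \bk[F_{E(G)}]/J_{F_{E(G)}}^3,\]
which we denote by $A(G,v_0)$. The purpose of this note is to give a simpler proof of the following result.

\begin{theorem}[{Katz \cite[Theorem 1.1]{Katz}}]\label{t:theorem}
Suppose that $G$ and $G'$ are finite $2$-edge connected graphs with base-points $v_0$ and $v'_0$, and that $\phi:\overrightarrow{E}(G)\rightarrow\overrightarrow{E}(G')$ is a bijection with $\phi(e^{-1})=\phi(e)^{-1}$ for all $e$. If the induced isomorphism of truncated group algebras satisfies
\[\phi_*(A(G,v_0))=A(G',v'_0),\]
then $\phi$ is the map on oriented edges of a graph isomorphism $G\rightarrow G'$ that takes $v_0$ to $v'_0$.
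\end{theorem}

The only earlier proof that we know of is the original one. It expands words in a basis of the truncated group algebra, cuts each closed path at all occurrences of a given edge, and sums the resulting chains with signs. The isomorphism is then built by induction on connected subgraphs, with separate cases for an edge that does or does not reach a new vertex, and a further argument for self-edges at the base-point.

Our proof dispenses with these steps. Regard the vertices of $G'$ as points of a vector space, and let each edge act by the translation that takes its initial vertex to its terminal vertex. Let one distinguished edge $e$ also apply a shear, which records in an extra coordinate how far we were from the initial vertex of $e$ when we used it. A path in $G'$ records nothing, so closed paths in $G'$ fix the base-point. By the hypothesis, so do closed paths in $G$. Walking in $G$ to $e$, going once around a cycle through $e$, and walking back then shows that we arrived at $e$ in the right place.

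The underlying principle, that the second-order terms of a closed path locate the initial vertex of an edge, is due to Katz. The vanishing of our extra coordinate is equivalent to the boundary formula in his proof of \cite[Lemma 3.1]{Katz}. What we add is its expression by a fixed vector, which can be checked one edge at a time, and its use on an arbitrary path, which removes the induction. Letting a free group act by triangular matrices in this manner is a classical device that goes back to Magnus \cite{Magnus} and is closely tied to the derivatives of Fox \cite{Fox}. Detecting a base-point by conjugating loops modulo $J^3$ is familiar from the pointed Torelli theorem of Hain \cite{Hain} and Pulte \cite{Pulte}, and from the work of Cheng and Katz \cite{CK} on metric graphs. Our proof does not rely on any of these results.

\section{Truncated group algebras and fixed vectors}\label{s:fixed}

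Use $\phi$ to identify the oriented edges of $G$ with those of $G'$. Write $F$ for the common free group and put $J=J_F$. An oriented edge $e$ runs from $s(e)$ to $t(e)=s(e^{-1})$ in $G$, and from $s'(e)$ to $t'(e)=s'(e^{-1})$ in $G'$. Let $\pi,\pi'\subseteq F$ be the images of $\pi_1(G,v_0)$ and $\pi_1(G',v'_0)$. The hypothesis of the theorem, which we assume from now on, reads
\begin{equation}\label{e:hyp}
\bk[\pi]+J^3=\bk[\pi']+J^3.
\end{equation}

We use this hypothesis only through the following observation. Let $M=M_0\supseteq M_1\supseteq M_2\supseteq M_3=0$ be vector spaces over $\bk$. Call a linear map $T:M\rightarrow M$, written on the right, \emph{unitriangular} if $M_i(T-1)\subseteq M_{i+1}$ for $i=0,1,2$. These maps form a group. If $F$ acts on $M$ by unitriangular maps, then
\begin{equation}\label{e:fixed}
\text{every $m\in M$ fixed by $\pi'$ is also fixed by $\pi$.}
\end{equation}
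Indeed, $J$ is spanned by the elements $g-1$ with $g\in F$, so $MJ^3=0$. Given $\gamma\in\pi$, use \eqref{e:hyp} to write $\gamma\equiv\sum a_i\delta_i \pmod{J^3}$ with $a_i\in\bk$ and $\delta_i\in\pi'$. Taking augmentations gives $\sum a_i=1$, and so $m\gamma=\sum a_i\,m\delta_i=m$.

\section{Proof of Theorem}\label{s:proof}

We will compute $s'(e)$ from any path in $G$ that leads from $v_0$ to $s(e)$. Let $C$ be the vector space over $\bk$ with basis $V(G')$, and let $\partial:F\rightarrow C$ be the group homomorphism with $\partial f=t'(f)-s'(f)$ for every oriented edge $f$.

\begin{lemma}\label{l:vertex}
If $e$ is an oriented edge and $p$ is any path in $G$ from $v_0$ to $s(e)$, then $s'(e)=v'_0+\partial p$.
\end{lemma}

\begin{proof}
Complete $e$ to a basis of $F$ by orienting the other edges. Let the basis elements act on $M=\bk\oplus C\oplus C$ by
\begin{align*}
(c,x,y)\,f&=(c,\ x+c\,\partial f,\ y)\qquad\text{for } f\neq e,\\
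(c,x,y)\,e&=(c,\ x+c\,\partial e,\ y+x-c\,s'(e)).
\end{align*}
These maps are unitriangular for $M_1=0\oplus C\oplus C$ and $M_2=0\oplus 0\oplus C$, so they define a unitriangular action of $F$. Every basis element $f$, including $e$, satisfies
\[(1,s'(f),0)\,f=(1,t'(f),0),\]
and inverting gives the same equation for $f^{-1}$. Hence $m=(1,v'_0,0)$ is fixed by $\pi'$. By \eqref{e:fixed}, it is fixed by $\pi$.

As $G$ has no cut edge, it contains a path $q$ from $t(e)$ to $s(e)$, possibly empty, that uses neither $e$ nor $e^{-1}$. Then $peqp^{-1}\in\pi$, so
\[(mp)\,eq=mp.\]
Now $mp=(1,\ v'_0+\partial p,\ y)$ for some $y\in C$. Acting by $e$ adds $v'_0+\partial p-s'(e)$ to the last coordinate, and acting by $q$ leaves that coordinate unchanged. Therefore $v'_0+\partial p-s'(e)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:theorem}]
If there are no edges, each graph is a single vertex. Otherwise, since the graphs are connected, $s$ and $s'$ map onto $V(G)$ and $V(G')$.

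If $s(e)=s(f)$, then applying Lemma \ref{l:vertex} to $e$ and to $f$ with the same path $p$ gives $s'(e)=s'(f)$. The converse holds because the hypotheses are symmetric in $G$ and $G'$. So $s(e)\mapsto s'(e)$ is a well-defined bijection $V(G)\rightarrow V(G')$. It takes $t(e)=s(e^{-1})$ to $s'(e^{-1})=t'(e)$, and hence, together with $\phi$, it is a graph isomorphism. The lemma with $p$ empty shows that it takes $v_0$ to $v'_0$.
\end{proof}

The proof never divides by a scalar and never uses finiteness. The theorem therefore also holds for infinite graphs, and with any nonzero commutative ring in place of $\bk$.

\begin{thebibliography}{99}

\bibitem{CK}
Raymond Cheng and Eric Katz.
\emph{Combinatorial iterated integrals and the harmonic volume of graphs.}
arXiv:1709.01175.

\bibitem{Fox}
Ralph H. Fox.
\emph{Free differential calculus. I. Derivation in the free group ring.}
Ann. of Math. (2) \textbf{57} (1953), 547--560.

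\bibitem{Hain}
Richard Hain.
\emph{The geometry of the mixed Hodge structure on the fundamental group.}
Algebraic geometry, Bowdoin, 1985, 247--282, Amer. Math. Soc., 1987.

\bibitem{Katz}
Eric Katz.
\emph{A non-Abelian analogue of Whitney's $2$-isomorphism theorem.}
arXiv:1208.1994.

\bibitem{Magnus}
Wilhelm Magnus.
\emph{On a theorem of Marshall Hall.}
Ann. of Math. (2) \textbf{40} (1939), 764--768.

\bibitem{Pulte}
Michael Pulte.
\emph{The fundamental group of a Riemann surface: mixed Hodge structures and algebraic cycles.}
Duke Math. J. \textbf{57} (1988), no. 3, 721--760.

\bibitem{Whitney}
Hassler Whitney.
\emph{2-isomorphic graphs.}
Amer. J. Math. \textbf{55} (1933), 245--254.

\end{thebibliography}

\end{document}
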